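\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip{\it #1 step. #2}\par}

\begin{document}

\title[Uniformization and rigidity for Stein variations]
{Simultaneous uniformization and rigidity\\ for Stein variations of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cR$ be a Stein surface fibered over a disk $B$ by Riemann surfaces $R(t)$. Nishino showed that $\cR$ is a product if every $R(t)$ is the plane, and Yamaguchi that it is locally a domain in $B\times\PP$ if every $R(t)$ is planar and parabolic. We determine how far these two theorems extend. For planar fibers whose complements in $\PP$ have Hausdorff $h$-measure zero, simultaneous uniformization always holds if and only if $\liminf_{r\to0}h(r)\log(1/r)>0$. In particular it fails for the class $O_{AD}$, even for complements of Cantor sets of dimension zero. The same construction shows that the harmonic span of a pseudoconvex variation can be any bounded nonnegative upper semicontinuous function, and that in positive genus the moduli can be any continuous function. Rigidity, on the other hand, holds for every open Riemann surface, of finite or infinite type, except the disk and the punctured disk.
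\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $R$ be a planar Riemann surface, and let $a,b$ be two of its points, each with a fixed local coordinate. Denote by $\mathcal S(R)$ the family of univalent functions on $R$ which have a pole of residue $1$ at $a$ and vanish at $b$. In this family $|f'(b)|$ is greatest for the circular slit mapping and least for the radial one, and
\begin{equation}\label{span}
 s(R)=\max_{f\in\mathcal S(R)}\log|f'(b)|-\min_{f\in\mathcal S(R)}\log|f'(b)|
\end{equation}
is the {\it harmonic span} (see \cite{AS}, \cite{HMY}). It vanishes when $R$ is of class $O_{AD}$, that is, carries no nonconstant holomorphic function with finite Dirichlet integral. Such a surface embeds in the sphere $\PP$ in only one way, up to M\"obius transformations. The class $O_{AD}$ contains the complements of compact sets of zero length. Among these are the parabolic planar surfaces, which are the complements of compact sets of zero logarithmic capacity. The range in between is measured by a {\it gauge}, a nondecreasing function $h(r)>0$ of $r>0$ which tends to $0$ with $r$. A plane set is {\it $h$-null} if it can be covered by countably many disks of radii $r_i$ with $\sum h(r_i)$ as small as we please. This notion is local and conformally invariant, so it makes sense on any Riemann surface.

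Now let $B=\{|t|<\rho\}$. A {\it Stein variation} $\cR=\bigcup_{t\in B}(t,R(t))$ is a two-dimensional Stein manifold with a holomorphic submersion onto $B$ whose fibers $R(t)$ are connected. It is {\it uniformizable} over a disk $B'\subset B$ if $\cR|_{B'}$ has a fiber-preserving biholomorphic map onto a domain in $B'\times\PP$, and {\it trivial} over $B'$ if it has one onto a product $B'\times R$. T.\,Nishino \cite{N} proved that $\cR$ is trivial when every $R(t)$ is $\C$. H.\,Yamaguchi proved that $\cR$ is uniformizable when every $R(t)$ is planar and parabolic (see \cite{Y1}, \cite{Y3}). Some smallness of the ideal boundary is needed: A.\,Glutsyuk \cite{G} found nonuniformizable Stein variations with simply connected fibers. The natural hypothesis is $O_{AD}$, since each fiber then has a canonical embedding and only its holomorphy in $t$ is in question. This class was studied by F.\,Maitani and Yamaguchi \cite{MY} and by S.\,Hamano \cite{H}. The three authors showed in \cite[Theorem 5.1]{HMY} that the harmonic span $s(t)$ of planar fibers is subharmonic, and that $\cR$ is uniformizable if $s(t)$ is harmonic, provided that $\cR$ has exhaustions whose fibers change their topology only in a prescribed way. To our knowledge all results beyond the parabolic case carry some topological restriction, and it has been open whether one is needed.

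We answer this question, with the exact threshold (Theorem \ref{th:unif}): {\it all Stein variations whose fibers are complements of compact $h$-null sets in $\PP$ are locally uniformizable if and only if}
\[
 \liminf_{r\to0}\,h(r)\log(1/r)>0 .
\]
Under this condition the fibers are parabolic. Thus Yamaguchi's theorem admits no improvement on the scale of Hausdorff measures. In the counterexamples all fibers are of class $O_{AD}$ and homeomorphic to each other. They come from a general construction (Theorem \ref{th:thin}), which makes any unramified domain over $\C^2$ Stein by removing an $h$-null set from {\it every} fiber. The construction also shows that {\it every bounded nonnegative upper semicontinuous function on $B$ is the harmonic span of a pseudoconvex variation} (Theorem \ref{th:span}), and that {\it every continuous map from $B$ to Teichm\"uller space gives the moduli of a Stein variation} (Theorem \ref{th:moduli}).

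Nishino's theorem behaves in the opposite way. It has been extended to fibers of finite topological type under various hypotheses (\cite{Y2}, \cite{BY}, \cite{Ch}, \cite[Corollary 5.1]{HMY}), while it fails for the disk; see \cite{L} for a recent discussion. We treat all fibers (Theorem \ref{th:rigid}): {\it every Stein variation whose fibers are all conformally equivalent to a given open Riemann surface $R$ is locally trivial if and only if $R$ is neither the disk nor the punctured disk.}

Several ideas below are borrowed. The approximation of a plurisubharmonic function by $\frac1m\log|f|$, with $f$ free of zeros where the function is pluriharmonic, is due to Duval and Sibony \cite{DS}. The lower bound for $f$ by a generic perturbation is a crude form of Donaldson's estimated transversality \cite{Do}. Thin pseudoconcave sets built by iteration go back to Wermer \cite{W}, and Dujardin \cite{Du} made them carry continuous potentials. What is added in \S2 is an iteration inside an arbitrary domain, with an optimal estimate on all fibers at once. The use of $L^2$ extension in \S3 and \S5 follows Ohsawa \cite{O} and Guan and Zhou \cite{GZ}, and \S5 rests on Ilyashenko's covering manifolds \cite{I}.

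\section{Removal of thin sets from unramified domains}

\noindent Let $\cD=\bigcup_t(t,D(t))$ be an unramified domain over $\C_t\times\C_z$, not assumed pseudoconvex. We fix a gauge $h$ with
\begin{equation}\label{gauge}
 \liminf_{r\to0}\,h(r)\log(1/r)=0 .
\end{equation}
Enlarging $h$, we may assume that $h(r)\ge(\log r)^{-2}$ for small $r$. This preserves (\ref{gauge}), and $h$-null sets then have Hausdorff dimension zero.

A pair $(W,U)$ of continuous real functions on $\cD$ with $W\le U$ is called {\it admissible} if
\begin{enumerate}
\item[{\bf 1.}] $W$ is strictly plurisubharmonic, that is, $W-\kappa(|t|^2+|z|^2)$ is locally plurisubharmonic for some $\kappa>0$ depending on the point;
\item[{\bf 2.}] the set $\Omega=\{U>W\}$ is relatively compact in $\cD$, and $U=\frac1q\log|\sigma|$ on $\Omega$, where $q$ is a positive integer and $\sigma$ is holomorphic without zeros on $\Omega$.
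\end{enumerate}
The set $\Omega$ may be empty. The function $U$ is plurisubharmonic on $\cD$, since it is pluriharmonic on $\Omega$ and touches $W$ from above at every other point.

By a {\it bidisk $V$ in $\cD$} we mean a univalent closed bidisk of equal radii. After a translation and a dilation we write it as $\overline{V_5}$, where $V_j=\{|t|<j,\ |z|<j\}$, and we measure radii in these coordinates. In this section $C$ denotes positive constants independent of the large integer $m$.

We use Oka's theorem that an unramified domain with a continuous plurisubharmonic exhaustion function is Stein, and three standard facts.
\begin{enumerate}
\item[(a)] (H\"ormander \cite{Ho}) Let $G$ be a Stein unramified domain lying over a fixed ball, $\phi$ plurisubharmonic on $G$, and $\alpha$ a smooth $\db$-closed $(0,1)$-form. Then $\db w=\alpha$ has a smooth solution with $\int_G|w|^2e^{-\phi}\le C\int_G|\alpha|^2e^{-\phi}$, where $C$ depends only on the ball.
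\item[(b)] (\cite{HW}) For a smooth function $w$ on a ball $\Delta\subset\C^2$ of center $x$ and radius $r$, we have $|w(x)|\le C(r^{-2}\|w\|_{L^2(\Delta)}+r\sup_\Delta|\db w|)$.
\item[(c)] (Bremermann \cite{Bre}) A continuous plurisubharmonic function on $V_5$ is a uniform limit on $\overline{V_4}$ of functions $\max_{i\le N}\frac1\nu\log|g_i|$, with $\nu$ a positive integer and $g_i$ holomorphic on $V_5$.
\end{enumerate}

\begin{lemma}\label{lem:f}
Let $(W,U)$ be admissible, $V$ a bidisk in $\cD$, and $\delta>0$. There is a multiple $\nu$ of $q$ such that, for every sufficiently large multiple $m$ of $\nu$, some holomorphic function $f$ on $V_4$ has the following properties:
\begin{enumerate}
\item[(i)] $|f|\le e^{m(U+\delta)}$ on $V_4$;
\item[(ii)] $|f-\sigma^{m/q}|\le e^{m(W+\delta)}$ on $V_4\cap\Omega$;
\item[(iii)] for every $|t|\le1$, the set $\{|z|\le1:\ |f(t,z)|\le e^{m(U(t,z)-50\delta)}\}$ is covered by at most $Cm$ disks of radius $e^{-\delta m}$.
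\end{enumerate}
\end{lemma}

\begin{proof}
The proof has three steps.

\step{$1^{st}$}{A family of functions satisfying {\rm (i)} and {\rm (ii)}.}
Take $\gamma\in C_0^\infty(\Omega)$ with $0\le\gamma\le1$ and $\gamma=1$ on $\{U-W\ge\delta/4\}$. Then $|\sigma^{m/q}\db\gamma|\le Ce^{m(W+\delta/4)}$. By (a) with $\phi=2mW$ we solve $\db w=\sigma^{m/q}\db\gamma$ on $V_5$ with $\int|w|^2e^{-2mW}\le Ce^{m\delta/2}$. Applying (b) on balls of a fixed radius on which $W$ oscillates by less than $\delta/4$, we get $|w|\le Ce^{m(W+\delta/2)}$ on $V_4$. The holomorphic function $f_0=\gamma\sigma^{m/q}-w$ therefore satisfies
\[
 |f_0|\le Ce^{m(U+\delta/2)}\ \text{ on }V_4,\qquad
 |f_0-\sigma^{m/q}|\le Ce^{m(W+\delta/2)}\ \text{ on }V_4\cap\Omega .
\]
By (c) we choose $g_1,\dots,g_N$ and $\nu$ with $|\max_i\frac1\nu\log|g_i|-W|\le\delta/2$ on $\overline{V_4}$. Passing to powers, we may assume that $q$ divides $\nu$. Put
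\[
 f=f_0+\sum_{i=1}^NQ_i(z)\,g_i^{m/\nu},
\]
where the $Q_i$ are polynomials of degree at most $6$ with coefficients in the unit disk. For large $m$, every such $f$ satisfies (i) and (ii). By (i), the continuity of $U$ and Cauchy's inequalities, there is $r_0>0$ independent of $m$ such that, for large $m$,
\begin{equation}\label{deriv}
 |\partial_t^i\partial_z^jf(y)|\le e^{m(U(x)+2\delta)}\qquad
 (i+j\le7,\ x\in\overline{V_2},\ |y-x|\le r_0).
\end{equation}

\step{$2^{nd}$}{Write $J=(\partial_z^jf)_{0\le j\le6}$, with the maximum norm. The $Q_i$ can be chosen so that}
\begin{equation}\label{jet}
 |J|\ge e^{m(U-7\delta)}\quad\text{on }\overline{V_1}.
\end{equation}
Choose the coefficients independently and uniformly in the unit disk. Call $x\in\overline{V_1}$ {\it bad} if $|J(x)|<e^{m(U(x)-6\delta)}$. If $U(x)-W(x)\ge2\delta$, then by (ii) $x$ is never bad for large $m$. Otherwise $|g_i(x)|^{m/\nu}\ge e^{m(U(x)-3\delta)}$ for some $i$. Fix all the polynomials except this $Q_i$. By Leibniz's rule, $J(x)\in\C^7$ is an affine function of the seven coefficients of $Q_i$, and its determinant has modulus at least $|g_i(x)|^{7m/\nu}$. Hence $x$ is bad with probability at most $(e^{-3\delta m})^{14}=e^{-42\delta m}$.

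The set $\overline{V_1}$ contains an $e^{-9\delta m}$-dense subset of at most $Ce^{36\delta m}$ points. For large $m$ we can thus choose the $Q_i$ so that none of these points is bad. If $y$ is within $e^{-9\delta m}$ of such a point $x$, then (\ref{deriv}) gives
\[
 |J(y)|\ge e^{m(U(x)-6\delta)}-2e^{m(U(x)-7\delta)}\ge e^{m(U(y)-7\delta)}
\]
for large $m$. This is (\ref{jet}).

\step{$3^{rd}$}{For this choice {\rm (iii)} holds.}
Fix $|t|\le1$. By (i), $\log|f(t,z)|\le Cm$ for $|z|<4$. By (\ref{jet}) at $(t,0)$ and Cauchy's inequalities, $\max_{|z|\le1}\log|f(t,z)|\ge-Cm$. Jensen's formula shows that $f(t,\cdot)$ has at most $Cm$ zeros in $|z|\le2$, with $C$ independent of $t$.

Let $x=(t,z_0)$ belong to the set in (iii). We claim that $f(t,\cdot)$ vanishes somewhere in the disk $|z-z_0|<e^{-\delta m}$. If not, $H=m(U(x)+2\delta)-\log|f(t,\cdot)|$ is harmonic there, $H\ge0$ by (\ref{deriv}), and $H(z_0)\ge52\delta m$. Harnack's inequality gives $H\ge17\delta m$ on the disk of half the radius, so that $|f|\le e^{m(U(x)-15\delta)}$ on it. By Cauchy's inequalities $|J(x)|\le Ce^{m(U(x)-9\delta)}$, which contradicts (\ref{jet}) for large $m$. The disks centered at the zeros give the required covering.
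\end{proof}

The next lemma enlarges $\Omega$ so that it fills a given bidisk up to a thin set, while keeping any compact part of $\Omega$.

\begin{lemma}\label{lem:step}
Let $(W,U)$ be admissible, $L\subset\Omega$ compact, $V$ a bidisk in $\cD$, and $\eta>0$. There are an admissible pair $(W',U')$ and a compact set $L'$ such that
\begin{enumerate}
\item[(i)] $L\subset L'\subset\{U'>W'\}$, and $|U'-U|<\eta$ on $\cD$;
\item[(ii)] every fiber of $\overline{V_1}\setminus L'$ is covered by disks with $\sum h(r_i)<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\chi_0\in C_0^\infty(V_2)$ equal to $1$ on $\overline{V_1}$ and $\chi\in C_0^\infty(V_3)$ equal to $1$ on $V_2$, both with values in $[0,1]$. Choose $c>0$ so small that $U-W\ge2c$ on $L$ and that $W-2c\chi_0$ is strictly plurisubharmonic. Put $A=c+\max(U-W)$, choose $\theta>0$ with $\theta A<\min(\eta/2,\,c/20)$, and put
\[
 \eps=\theta c,\qquad\delta=\eps/100,\qquad
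 W^*=(1-\theta)U+\theta(W+c-2c\chi_0).
\]
The function $W^*$ is strictly plurisubharmonic, and
\begin{equation}\label{Wstar}
 |W^*-U|\le\theta A\ \text{ on }\cD,\qquad W^*\le U-\eps\ \text{ on }L\cup\overline{V_1}.
\end{equation}
Let $f$ be given by Lemma \ref{lem:f} for this $\delta$. From now on only $m$ varies, and all assertions are for large $m$.

\step{$1^{st}$}{Patching $f$ to $\sigma^{m/q}$ gives a Stein open set $\Omega^*$.}
Let $N=\{U-W>c/4\}$. On $N\cap V_4$, Lemma \ref{lem:f}(ii) gives $|f\sigma^{-m/q}-1|\le e^{-mc/5}$. So the principal value $\lambda=\frac1m\log(f\sigma^{-m/q})$ is holomorphic there, and $|\lambda|\le e^{-mc/5}$. On $G=V_2\cup N$ we define a smooth function $\tau$ and a smooth $\db$-closed form $\alpha$ by
\[
 \tau=f,\ \ \alpha=0\ \text{ on }V_2;\qquad
 \tau=\sigma^{m/q}e^{m\chi\lambda},\ \ \alpha=\lambda\,\db\chi\ \text{ on }N .
\]
Here $\chi\lambda$ and $\lambda\db\chi$ are zero outside $V_3$. The definitions agree on $V_2\cap N$, and $\db\tau=m\tau\alpha$. The function $\widetilde U=\frac1m\log|\tau|$ satisfies
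\begin{equation}\label{Utilde}
 \widetilde U\le U+\delta\ \text{ on }G,\qquad|\widetilde U-U|\le e^{-mc/5}\ \text{ on }N .
\end{equation}
Put $\Phi=W^*-\widetilde U$ and $\Omega^*=\{x\in G:\Phi(x)<0\}$. The set
\[
 G_0=\operatorname{supp}\chi_0\cup\{U-W\ge c/2\}
\]
is a compact subset of $G$ independent of $m$. Outside $G_0$ we have $W^*\ge U+\eps/2$, so $\Omega^*\subset G_0$ by (\ref{Utilde}). As $\Phi:G\to(-\infty,+\infty]$ is continuous, the sets $\{\Phi\le-\eps'\}$ are compact for all $\eps'>0$.

On $\Omega^*\cap V_2$ the function $\widetilde U$ is pluriharmonic. On $N$ it differs from the pluriharmonic function $U$ by $\operatorname{Re}(\chi\lambda)$. Cauchy's inequalities for $\lambda$ on the fixed compact set $\operatorname{supp}\chi\cap\{U-W\ge c/2\}$ show that $\alpha$ and $\partial\db\widetilde U$ are bounded by $Ce^{-mc/5}$ on $\Omega^*$. Since $W^*$ is strictly plurisubharmonic and independent of $m$, the function $\Phi$ is plurisubharmonic on $\Omega^*$. Hence $-\log(-\Phi)$ is a plurisubharmonic exhaustion function, and $\Omega^*$ is Stein.

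\step{$2^{nd}$}{There is a solution of $\db w=\alpha$ on $\Omega^*$ with $|w|<\eps/8$ on the compact set $K=\{\Phi\le-\eps/8\}$.}
By (a) with $\phi=0$ we find a solution with $\|w\|_{L^2(\Omega^*)}\le Ce^{-mc/5}$. Put $r_m=e^{-m(\theta A+3\delta)}$, and let $\Delta$ be the ball of radius $r_m$ about $x\in K$. We claim that the oscillation of $\widetilde U$ on $\Delta$ tends to $0$ as $m\to\infty$, uniformly in $x$. If $U(x)-W(x)\ge c/2$, then $\Delta\subset N$, and this follows from (\ref{Utilde}). If $x\in\operatorname{supp}\chi_0$, then $\Delta\subset V_2$, and by (\ref{Wstar})
\[
 |f(x)|\ge e^{mW^*(x)}\ge e^{m(U(x)-\theta A)}.
\]
By (\ref{deriv}) we then have $|f-f(x)|\le2e^{-\delta m}|f(x)|$ on $\Delta$, which proves the claim. It follows that $\Delta\subset\Omega^*$. Now (b) gives $|w(x)|\le Cr_m^{-2}e^{-mc/5}$. This tends to $0$, because $2(\theta A+3\delta)<3\theta A<c/5$.

\step{$3^{rd}$}{Construction of $(W',U')$.}
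The function $\sigma'=\tau e^{-mw}$ is holomorphic and has no zeros on $\Omega^*$. Put $W'=W^*+\eps/4$ and
\[
 U'=\max\bigl(W',\tfrac1m\log|\sigma'|\bigr)\ \text{ on }K,\qquad U'=W'\ \text{ outside }K .
\]
On $K$ we have $\frac1m\log|\sigma'|-W'=-\Phi-\operatorname{Re}w-\eps/4$. This is negative on $\partial K$, and positive on the compact set $L'=\{\Phi\le-\eps/2\}$. Hence $U'$ is continuous, $(W',U')$ is admissible, and $L'\subset\{U'>W'\}$. From (\ref{Wstar}) and (\ref{Utilde}) we get $L\subset L'$ and $|U'-U|\le2\theta A<\eta$. This proves (i).

On $\overline{V_1}\setminus L'$ we have $\frac1m\log|f|<W^*+\eps/2\le U-50\delta$. By Lemma \ref{lem:f}(iii), each fiber of this set is covered by $Cm$ disks of radius $e^{-\delta m}$. For small $r$, let $m$ be the least multiple of $\nu$ with $e^{-\delta m}\le r$. Then $m\le C\log(1/r)$, and the covering has $\sum h(r_i)\le Ch(r)\log(1/r)$. By (\ref{gauge}) this is less than $\eta$ for some arbitrarily small $r$, which proves (ii).
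\end{proof}

\begin{theorem}\label{th:thin}
Let $\cD$ be an unramified domain over $\C^2$, and let $h$ satisfy {\rm(\ref{gauge})}. There is a closed set $E=\bigcup_t(t,E(t))$ in $\cD$ such that
\begin{enumerate}
\item[1.] $\cD\setminus E$ is Stein;
\item[2.] for every $t$, the set $E(t)$ is $h$-null, has Hausdorff dimension zero, and has no isolated points.
\end{enumerate}
If $\Theta$ is a smooth strictly plurisubharmonic function on $\cD$ with $\{\Theta\le0\}$ compact, then $E$ can be chosen disjoint from any given compact set $L_0\subset\{\Theta<0\}$.
\end{theorem}

\begin{proof}
We start from $W_0=U_0=|t|^2+|z|^2$ and $L_0=\emptyset$ or, for the last assertion, from $W_0=\Theta$ and $U_0=\max(\Theta,0)$. Choose countably many bidisks whose parts $V_1$ cover $\cD$, and list them in a sequence in which each occurs infinitely often. Let $\cD_k\Subset\cD$ be open sets increasing to $\cD$.

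At stage $k\ge1$ we apply Lemma \ref{lem:step} to $(W_{k-1},U_{k-1})$, to $L_{k-1}$, to the $k$-th bidisk, and to $\eta=2^{-k}\min(1,\delta_1,\dots,\delta_{k-1})$. We obtain $(W_k,U_k)$ and $L'_k\supset L_{k-1}$. Take $\kappa_k>0$ such that $W_k-\kappa_k(|t|^2+|z|^2)$ is plurisubharmonic on $\cD_k$. Then choose $0<\delta_k\le\kappa_k/k$ with $U_k-W_k\ge4\delta_k$ on $L'_k$, and put
\[
 L_k=\{U_k-W_k\ge\delta_k\}.
\]
This compact set contains $L'_k$ in its interior. So $X=\bigcup_kL_k$ is open, and we put $E=\cD\setminus X$. The $U_k$ converge uniformly to a continuous function $U$ with $|U-U_k|\le\delta_k$. Since $U_j$ is pluriharmonic near $L_k$ for $j\ge k$, the limit $U$ is pluriharmonic on $X$.

The function $\psi_k=\max\bigl(0,\,3+(W_k-U)/\delta_k\bigr)$ is thus plurisubharmonic on $X$. It vanishes on $L_{k-1}$ and is at least $1$ outside $L_k$. Hence $\sum_k\psi_k$ is a locally finite sum and a continuous plurisubharmonic exhaustion function of $X$. This proves 1.

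For each of our bidisks and each $t$, the set $E(t)\cap V_1$ has a covering with $\sum h(r_i)<2^{-k}$ for infinitely many $k$. So $E(t)$ is $h$-null, and of dimension zero. Suppose that $z_0$ is an isolated point of $E(t)$. Being continuous, $U(t,\cdot)$ is then harmonic near a closed disk $|z-z_0|\le r$. For large $k$ the function $W_k-U-\kappa_k|z-z_0|^2$ is subharmonic on this disk. It is at least $-2\delta_k$ at the center, and at most $\delta_k-\kappa_kr^2$ on the circle. Therefore $r^2\le3/k$ for all large $k$, a contradiction.
\end{proof}

\section{Simultaneous uniformization and its exact range}

\noindent We first recall the $L^2$ extension theorem with the optimal constant, in the form needed here and in \S5. A {\it relative form} on $\cR$ is a holomorphic section $\eta=(\eta_t)$ of the cotangent bundle along the fibers. Its integrals over continuously moving paths in the fibers are holomorphic in $t$, if the paths are closed or end on holomorphic sections.

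\begin{proposition}[\cite{Bl}, \cite{GZ}]\label{prop:ext}
Let $\cR$ be a Stein variation over $B$, and let $\Lambda$ be a holomorphic line bundle on $\cR$ with a continuous metric whose local weights are plurisubharmonic. Every square integrable holomorphic $1$-form $\eta_0$ on $R(0)$ with values in $\Lambda$ extends to a relative form $\eta$ with values in $\Lambda$ such that the mean value of $\|\eta_t\|^2_{L^2(R(t))}$ over $B$ is at most $\|\eta_0\|^2_{L^2(R(0))}$.
\end{proposition}

The known half of our theorem is the following. We include a proof, by the method of \cite{O}.

\begin{proposition}[Yamaguchi]\label{prop:Y}
A Stein variation with planar parabolic fibers is uniformizable near every point of $B$.
\end{proposition}

\begin{proof}
We work near $t=0$ and shrink $B$ freely. Take disjoint holomorphic sections $a,b,e$. Let $f_t$ be the univalent function on $R(t)$ with values $0,\infty,1$ at $a(t),b(t),e(t)$. Choose disjoint charts $B\times\{|z|<1\}$ in which $a$ and $b$ are given by $z=0$. Give $\Lambda=\mathcal O(a+b)$ the metric for which the canonical section has norm $\min(1,2|z|)$ in these charts, and norm $1$ elsewhere. The weight in the charts is $\max(\log|z|,-\log2)$, so Proposition \ref{prop:ext} applies. It extends $d\log f_0$ to a relative form $\eta$ with at most simple poles on $a$ and $b$. For almost every $t$, the form $\eta_t$ is square integrable away from these poles.

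Compact sets of zero capacity are removable for square integrable holomorphic forms \cite{Ca}. Hence $\eta_t=c(t)\,d\log f_t$ for almost every $t$, where the residue $c(t)$ at $a(t)$ is holomorphic and $c(0)=1$. The periods of $\eta_t/c(t)$ lie in $2\pi i\mathbb Z$ for almost all $t$, hence for all $t$ by continuity. Thus $F=\exp\int_{e(t)}\eta_t/c(t)$ is a holomorphic map $\cR\to\PP$ which equals $f_t$ on almost every fiber. It is nonconstant on every fiber, hence injective on every fiber by Hurwitz's theorem. The map $(t,F)$ uniformizes $\cR$.
\end{proof}

We shall also use this consequence of Painlev\'e's theorem:
\begin{enumerate}
\item[(P)] {\it If $D\subset\PP$ is a domain and $K\subset D$ is relatively closed of zero length, then $D\setminus K$ is connected, and every univalent function on it extends univalently to $D$.}
\end{enumerate}
Indeed, near $K$ the function omits an open set of values, so it extends meromorphically. The extension is an open map and sends $K$ to a set of zero area. If it took one value twice, it would take twice some value not attained on $K$, which is impossible.

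\begin{theorem}[Simultaneous uniformization]\label{th:unif}
Let $h$ be a gauge.
\begin{enumerate}
\item[1.] If $\liminf_{r\to0}h(r)\log(1/r)>0$, then every Stein variation whose fibers are conformally equivalent to complements of compact $h$-null sets in $\PP$ is uniformizable near every point of $B$.
\item[2.] Otherwise there is a Stein variation $\cR$, which is an unramified domain over $B\times\C$ with at most two sheets, such that
\begin{enumerate}
\item[(i)] each $R(t)$ is the complement in $\PP$ of an $h$-null Cantor set of Hausdorff dimension zero;
\item[(ii)] $\cR$ is not uniformizable over any disk in $B$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
In case 1 an $h$-null compact set has logarithmic measure zero, hence capacity zero \cite{Ca}. So Proposition \ref{prop:Y} applies.

In case 2 we enlarge $h$ as in \S2, and fix an $h$-null Cantor set $K\subset\PP_\zeta$ containing $0$ and $\infty$. On $\cD=B\times(\PP_\zeta\setminus K)$ the map
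\[
 (t,\zeta)\longmapsto(t,z)=(t,\ \zeta^2+\bar t\,)
\]
is a local homeomorphism into $B\times\C$. We give $\cD$ the complex structure for which it is locally biholomorphic. The function $\zeta$ is holomorphic on each fiber, though not on $\cD$. Let $E$ be given by Theorem \ref{th:thin}, and put $\cR=\cD\setminus E$. The set $K\cup E(t)$ is compact, $h$-null, of dimension zero, and has no isolated points. So $\cR$ is a Stein variation satisfying (i).

Suppose that $(t,F)$ uniformizes $\cR$ near $t_0$. By (P), $F$ is a M\"obius function of $\zeta$ on each fiber. Choose four distinct points $\pm\zeta_1,\pm\zeta_2$ in $R(t_0)$. The local holomorphic sections $z=\text{const.}$ through them are $\zeta=\pm\zeta_j(t)$, where
\[
 \zeta_j(t)^2=\zeta_j^2+\bar t_0-\bar t\qquad(j=1,2).
\]
The cross ratio of the values of $F$ on these sections is holomorphic in $t$. It equals the cross ratio of the points $\pm\zeta_j(t)$, namely
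\[
 \Bigl(\frac{\zeta_1(t)-\zeta_2(t)}{\zeta_1(t)+\zeta_2(t)}\Bigr)^2,
\]
which is antiholomorphic. It is therefore constant, and so is $\zeta_1(t)^2/\zeta_2(t)^2$. This is impossible since $\zeta_1^2\ne\zeta_2^2$, and (ii) follows.
\end{proof}

\begin{remark}
In case 2 the harmonic span vanishes identically, for any two disjoint local sections. Hence the uniformization statement of \cite[Theorem 5.1]{HMY} is false without its condition on the exhaustion, even if all fibers are assumed homeomorphic.
\end{remark}

\section{Variation of harmonic spans and of moduli}

\noindent Let $\cR\subset B\times\C$ be a domain whose fibers are connected and contain $a=0$ and $b=1$, and let $s(t)$ be the harmonic span of $R(t)$. Then $s(t)$ is upper semicontinuous. Indeed, $s(t_0)$ is the infimum of the spans of the domains $R'\Subset R(t_0)$ containing $0$ and $1$, and $s(t)\le s(R')$ as soon as $R'\subset R(t)$. For smooth pseudoconvex variations $s(t)$ is subharmonic \cite[Theorem 4.1]{HMY}, while Hamano observed that the spans of an exhaustion may fail to be so (see \cite[Lemma 5.1]{HMY}). In general, pseudoconvexity adds nothing to semicontinuity.

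\begin{theorem}\label{th:span}
For every bounded upper semicontinuous function $u\ge0$ on $B$ there is a pseudoconvex domain $\cR\subset B\times\C$, with connected fibers containing $0$ and $1$, such that $s(t)=u(t)$ for all $t\in B$.
\end{theorem}

\begin{proof}
Extend $u$ to $\C$ by the constant $\sup_Bu$, and define $r(t)\in(1,\infty]$ by $r(t)^{-2}=1-e^{-u(t)/2}$. This function is lower semicontinuous, with a lower bound greater than $1$. So $\cD=\{(t,z)\in\C^2:|z|<r(t)\}$ is a domain. For large $M$ the strictly plurisubharmonic function
\[
 \Theta=M|z(z-1)|^2+|z|^2+|t|^2-\rho^2-2
\]
is negative on $L_0=\overline B\times\{0,1\}$, and $\{\Theta\le0\}$ is a compact subset of $\cD$. Let $E$ be given by Theorem \ref{th:thin}, for any $h$ satisfying (\ref{gauge}), with $E\cap L_0=\emptyset$. Put $\cR=(\cD\setminus E)|_B$. By (P), $R(t)$ is connected and $\mathcal S(R(t))=\mathcal S(D(t))$. By (\ref{span}), $s(t)$ is the harmonic span of the disk $D(t)$. This is $-2\log(1-r(t)^{-2})=u(t)$ by \cite[\S3]{HMY}; when $r(t)=\infty$ the family $\mathcal S(D(t))$ has one element and the span is $0$.
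\end{proof}

Let $T_g$ be the Teichm\"uller space of compact Riemann surfaces of genus $g\ge1$, and let $S_y$ be the surface represented by $y\in T_g$. A holomorphic family of compact surfaces induces a holomorphic map into $T_g$. Once sets of dimension zero are left out, only continuity remains.

\begin{theorem}\label{th:moduli}
Let $\mu:B\to T_g$ be any continuous map, and let $h$ satisfy {\rm(\ref{gauge})}. There is a Stein variation in which each $R(t)$ is conformally equivalent to $S_{\mu(t)}$ minus a compact $h$-null set of Hausdorff dimension zero.
\end{theorem}

\begin{proof}
The universal curve over $T_g$ carries a meromorphic function $F$ which is nonconstant on every fiber. For $g=1$ take the Weierstrass function. For $g\ge2$ take the quotient of the first two normalized abelian differentials. Let $\mathcal C$ be the open set where $F$ is holomorphic and has nonzero derivative along the fibers. It omits finitely many points of each $S_y$, and $(y,F):\mathcal C\to T_g\times\C$ is locally biholomorphic. On the topological pull-back $\cD=\mu^*\mathcal C$ the map $(t,F)$ is therefore a local homeomorphism into $B\times\C$. It makes $\cD$ an unramified domain, and induces the given conformal structure on each fiber. Now apply Theorem \ref{th:thin}. The fibers stay connected, since the sets removed have zero length.
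\end{proof}

\section{Rigidity theorem for general variations of Riemann surfaces}

\noindent Let $\cR$ be a Stein variation in which every fiber is covered by the unit disk $\DD$. We make no assumption on genus, connectivity or boundary. Suppose that $\xi$ is a holomorphic section, and that $\gamma(t)$ is a loop in $R(t)$ based at $\xi(t)$ and moving continuously with $t\in B$. Any loop in any fiber extends to such a family over a smaller disk. Let $l(t)$ be the Poincar\'e length of the closed geodesic freely homotopic to $\gamma(t)$, with $l(t)=0$ if there is none.

\medskip
\noindent{\bf Preparation.} We quote two results.
\begin{enumerate}
\item[(A)] (Ilyashenko \cite{I}; see also \cite{Bru}) Let $\widetilde R(t)$ be the universal covering of $R(t)$ with base point $\xi(t)$. With its natural topology, $\widetilde\cR=\bigcup_{t\in B}(t,\widetilde R(t))$ is a Stein manifold, and the projection $\widetilde\cR\to\cR$ is locally biholomorphic.
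\item[(B)] (\cite[Corollaries 4.2 and 5.2]{HMY}) If the fibers of a Stein variation are conformal disks, and $d(t)$ is the Poincar\'e distance between two holomorphic sections, then $\log\cosh d(t)$ is subharmonic.
\end{enumerate}
The projection in (A) need not be a covering map, since the topology of $R(t)$ may change. Let $\tilde\xi$ be the base section of $\widetilde\cR$. Composition of paths with $\gamma(t)$ defines an automorphism $g$ of $\widetilde\cR$ over $\cR$. On $\widetilde R(t)$ it is a covering transformation with translation length $l(t)$.

\begin{lemma}\label{lem:sub}
The function $l(t)$ is subharmonic on $B$.
\end{lemma}

\begin{proof}
Let $d_n(t)$ be the distance from $\tilde\xi(t)$ to $g^n\tilde\xi(t)$ in $\widetilde R(t)$. By (A) and (B), $b_n=\log(2\cosh d_n)$ is subharmonic. Since $d_{2n}\le2d_n$, we have $b_{2n}\le2b_n$. Hence $2^{-k}b_{2^k}$ decreases, and its limit is $\lim d_n/n=l$.
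\end{proof}

\begin{lemma}\label{lem:const}
If $l(t)$ is a positive constant, then $\cR$ is trivial over $B$.
\end{lemma}

\begin{proof}
There are three steps.

\step{$1^{st}$}{The quotient $\cA=\widetilde\cR/\langle g\rangle$ is a Stein variation of annuli.}
In a product chart of $\widetilde\cR$ the Poincar\'e metric of the fibers is dominated by that of the coordinate disk. So the distance from $\tilde\xi$, measured in the fibers, is bounded by some $C_K$ on each compact set $K$. If $x$ and $g^nx$ both lie in $K$, then $|n|\,l\le2C_K$. Thus $\langle g\rangle$ acts freely and properly discontinuously, $\cA$ is a manifold, and $\widetilde\cR\to\cA$ is a covering map.

Embed $\cR$ in some $\C^N$, and take a Stein neighborhood $T$ with a holomorphic retraction onto $\cR$ \cite{DG}. The fiber products $T\times_\cR\widetilde\cR$ and $T\times_\cR\cA$ are unramified domains over $\C^N$. The first is Stein and covers the second, so the two have the same boundary distance. By Oka's theorem the second is Stein too, and so is its closed submanifold $\cA$. Since $l$ is constant, all fibers $A(t)$ of $\cA$ are equivalent to one annulus $A=\{1<|w|<M\}$.

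\step{$2^{nd}$}{$\cA$ is trivial.}
The loop $\gamma(t)$ lifts to a generator of the fundamental group of $A(t)$. Let $\omega_t$ be the form $\pm dw/w$ on $A(t)$, with the sign that gives it the period $2\pi i$ on this loop. Its squared $L^2$ norm $I$ is independent of $t$. By Laurent expansion, a holomorphic form on $A(t)$ with period $2\pi ia$ has squared norm at least $|a|^2I$, with equality only for $a\omega_t$.

Extend $\omega_0$ to a relative form $\eta$ on $\cA$ by Proposition \ref{prop:ext}, with $\Lambda$ trivial. Let $2\pi ia(t)$ be the period of $\eta_t$, so that $a$ is holomorphic and $a(0)=1$. Taking mean values over $B$, we find
\[
 I\ \ge\ \operatorname{mean}\|\eta_t\|^2\ \ge\ I\operatorname{mean}|a(t)|^2\ \ge\ I .
\]
Hence $a\equiv1$, and $\|\eta_t\|^2=I$ for almost all $t$. By Fatou's lemma $\|\eta_t\|^2\le I$ for all $t$, so that $\eta_t=\omega_t$ for all $t$.

Therefore $w=\exp\int_{\tilde\xi(t)}\eta_t$ is holomorphic on $\cA$, and $(t,w)$ maps $\cA$ biholomorphically onto a domain $\{e^{\phi(t)}<|w|<Me^{\phi(t)}\}$. This domain is pseudoconvex, so both $\phi$ and $-\phi$ are subharmonic. Dividing $w$ by a holomorphic function of modulus $e^{\phi(t)}$, we get $\cA\cong B\times A$.

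\step{$3^{rd}$}{$\cR$ is trivial.}
We now have a fiber-preserving locally biholomorphic map $p:B\times\DD\to\cR$ such that each $p_t:\DD\to R(t)$ is a universal covering. Let $\Gamma_t\subset\operatorname{Aut}\DD$ be its group, and fix $\beta\in\operatorname{Aut}\DD$. The set of $t$ with $\beta\in\Gamma_t$, that is, with $p_t\circ\beta=p_t$, is closed.

We show that it is open. Let $\beta\in\Gamma_{t_0}$. Near $(t_0,0)$ the equation $p_t(y)=p_t(x)$ has a holomorphic solution $y=\beta_t(x)$ with $\beta_{t_0}=\beta$. Each $\beta_t$ is the germ of an element of $\Gamma_t$. A M\"obius transformation is determined by its $2$-jet, so $\beta_t$ depends holomorphically on $t$. For $|x|=1$ the holomorphic function $t\mapsto\beta_t(x)$ has modulus $1$ and is therefore constant. Hence $\beta_t=\beta$ for $t$ near $t_0$.

Thus $\Gamma_t=\Gamma_0$ for all $t\in B$, and $p$ induces $\cR\cong B\times(\DD/\Gamma_0)$.
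\end{proof}

\begin{theorem}[Rigidity]\label{th:rigid}
For an open Riemann surface $R$ the following are equivalent:
\begin{enumerate}
\item[1.] every Stein variation whose fibers are all conformally equivalent to $R$ is trivial near every point of $B$;
\item[2.] $R$ is equivalent neither to $\DD$ nor to $\DD\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 2. The cases $R=\C$ and $R=\C\setminus\{0\}$ are classical. There Proposition \ref{prop:Y} makes $\cR$ locally a pseudoconvex domain in $B\times\PP$ omitting exactly one or two points of each fiber. These points move holomorphically by Hartogs' theorem, and a M\"obius transformation depending on $t$ gives a product.

Every other $R$ in 2 is the quotient of $\DD$ by a group containing a hyperbolic element, and so has a closed geodesic. Given $t_0\in B$, we take $\xi$ and $\gamma$ over a small disk about $t_0$ with $l(t_0)>0$. Each value $l(t)$ is zero or the length of a closed geodesic of $R$, so $l$ takes only countably many values. By Lemma \ref{lem:sub} it is subharmonic, hence of class $W^{1,1}_{\rm loc}$. The gradient of such a function vanishes almost everywhere on each level set. So $l$ is constant almost everywhere, and everywhere by subharmonicity. Lemma \ref{lem:const} now gives 1.

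Conversely, consider the Stein variations $\{|z|<e^{-|t|^2}\}$ and $\{0<|z|<e^{-|t|^2}\}$. A local trivialization of either would have the form $z=e^{-|t|^2}\beta_t(x)$ with $\beta_t\in\operatorname{Aut}\DD$, and would be holomorphic in $t$ for each $x$. Letting $x\to1$, we would obtain a holomorphic function of $t$ with modulus $e^{-|t|^2}$, which is impossible.
\end{proof}

\begin{remark}
Only the countability of the set of lengths was used. Hence a Stein variation in which no fiber is $\C$, $\C\setminus\{0\}$, $\DD$ or $\DD\setminus\{0\}$ is either locally trivial or has uncountably many conformally distinct fibers.
\end{remark}

\end{document}
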